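\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\La{\Lambda}
\def\aC{\mathbb C}
\def\aD{\mathbb D}
\def\cC{{\mathcal C}}
\def\E{{\mathcal E}}

\begin{document}
\title{The best constant in the Cegrell--Persson energy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best constant in the Cegrell--Persson inequality for mixed pluricomplex $p$-energies, for all $p\ge1$ and in all dimensions. It is the same on every bounded hyperconvex domain and never exceeds $e^{p-1}/p$.

The proof rests on an estimate for the energy of plurisubharmonic envelopes and on a sharp Hardy inequality for mixed Monge--Amp\`ere measures. The latter also removes the factor $n!$ from B\l ocki's inequality for functions with zero boundary values.
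\end{abstract}
\keywords{Pluricomplex energy, Monge--Amp\`ere operator, Hardy inequality}
\subjclass[2020]{Primary: 32W20; secondary: 32U05, 26D10}
\maketitle

\section{Introduction}

In \cite{CP} and \cite{P} U. Cegrell and L. Persson obtained a H\"older inequality for the $p$-energy $e_p(u)=\int_D|u|^p(dd^cu)^n$ of plurisubharmonic functions with zero boundary values on a hyperconvex domain $D\subset\aC^n$. It says that for $p\ge1$
\begin{equation}\label{e:cp}
\int_D|u_0|^p\,dd^cu_1\wedge\dots\wedge dd^cu_n\le C\,e_p(u_0)^{\frac p{n+p}}\prod_{j=1}^ne_p(u_j)^{\frac1{n+p}}.
\end{equation}
Cegrell's theory of the classes $\E_p$ and his description of the range of the Monge--Amp\`ere operator on them in \cite{C1} are built on this estimate. P. \AA hag, R. Czy\.z and H. H. Pham extended it to $0<p<1$ in \cite{ACP}.

Let $D(n,p)$ be the least constant $C$ for which (\ref{e:cp}) holds. It is known that $D(n,1)=1$. For $p>1$ the standard bound is
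\[D(n,p)\le p^{\frac{p\alpha}{p-1}},\qquad \alpha=(p+2)\Big(\frac{p+1}p\Big)^{n-1}-(p+1),\]
which is doubly exponential in $n$. In \cite{AC} \AA hag and Czy\.z showed that $D(n,p)>1$ when $p\ne1$. As far as we know, for $n\ge2$ the value of $D(n,p)$ has not been found for any $p\ne1$.

Here we determine it for all $n\ge1$ and $p\ge1$:
\begin{equation}\label{e:best}
D(n,p)=\frac1p\Big(\frac{n+p}{n+1}\Big)^{\frac{p(n+1)}{n+p}}\Big(\frac{n+p-1}{n}\Big)^{\frac{n^2}{n+p}}.
\end{equation}
For example, $D(2,2)=2/\sqrt3$. The constant is optimal on each bounded hyperconvex domain. It is at most $e^{p-1}/p$ and tends to this number as $n\to\infty$. We also find the best constants when some of the functions in (\ref{e:cp}) are required to coincide (Theorems \ref{T:ineq} and \ref{T:sharp}). For $0<p<1$ our upper bounds remain valid, but we do not determine the best constants in that range.

The main step is a Hardy inequality for mixed Monge--Amp\`ere measures (Section \ref{S:hardy}), whose basic case is
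\[\int_D\frac{|u|^{n+1}}{|v_1\cdots v_n|}\,dd^cv_1\wedge\dots\wedge dd^cv_n\le e_1(u).\]
When $v_1=\dots=v_n$ this was recently proved by C. H. Lu and A. Zeriahi in \cite{LZ} by means of the Monge--Amp\`ere eigenvalue problem. We treat different functions $v_j$ by induction on the dimension, and we pass from $e_1$ to $e_p$ with an estimate for the energy of envelopes (Section \ref{S:env}). It also follows that for zero boundary values the factor $n!$ in the inequality of Z. B\l ocki \cite{Bl} can be replaced by $1$.

\section{The energy of envelopes}\label{S:env}

We let $dd^c=\frac i\pi\partial\overline\partial$ and $t^+=\max\{t,0\}$, and we use freely the basic results of the Bedford--Taylor theory (see \cite{BT,GZ}). Our induction will lead from a domain to its hypersurfaces. So in this section and the next one $M$ is a Stein manifold of dimension $n\ge1$, not necessarily connected.

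Let $\cC(M)$ be the set of continuous plurisubharmonic functions $u\le0$ on $M$ such that $\{u\le-\eps\}$ is compact for every $\eps>0$. These functions are bounded. For $p>0$ we set
\[e_p(u)=\int_M|u|^p(dd^cu)^n\in[0,\infty].\]
If $u\in\cC(M)$ and $\eps>0$, then $M_\eps=\{u<-\eps\}$ is Stein and $u+\eps\in\cC(Z)$ for every closed complex submanifold $Z$ of $M_\eps$.

By \cite{DG} the manifold $M$ is a holomorphic retract of a pseudoconvex open set in a Euclidean space. Therefore the following two approximation results hold in a neighborhood of any compact set in $M$. Every plurisubharmonic function on $M$ is a decreasing limit of smooth plurisubharmonic functions. Every continuous plurisubharmonic function on $M$ is a uniform limit of functions $c\log|F|$, where $c>0$ and $F$ is a holomorphic mapping into some $\aC^N$ with no zeros in that neighborhood. The second result is Bremermann's theorem (see \cite{Br,Si}). It is usually stated for the functions $\max_jc_j\log|f_j|$, and our form follows by making the $c_j$ rational and raising the $f_j$ to high powers.

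The next four lemmas are well known for domains in $\aC^n$. We include the proofs because we need them on manifolds.

\begin{Lemma}\label{L:contact}
Let $g_j\le f_j$, $1\le j\le n$, be continuous plurisubharmonic functions on an open subset of $M$. If $g_j=f_j$ on a compact set $K$ for all $j$, then
\[\int_Kdd^cg_1\wedge\dots\wedge dd^cg_n\le\int_Kdd^cf_1\wedge\dots\wedge dd^cf_n.\]
\end{Lemma}
\begin{proof}
The functions $\max\{f_j,g_j+\eps\}$ equal $g_j+\eps$ near $K$ and converge uniformly to $f_j$ as $\eps\to0$. The mass of a compact set is upper semicontinuous under weak convergence of measures.
\end{proof}

\begin{Lemma}\label{L:parts}
Let $u\in\cC(M)$, let $v\le0$ and $g_1,\dots,g_{n-1}$ be continuous plurisubharmonic functions on $M$ and let $T=dd^cg_1\wedge\dots\wedge dd^cg_{n-1}$. Then
\[\int_M|u|\,dd^cv\wedge T\le\int_M|v|\,dd^cu\wedge T.\]
If also $v\in\cC(M)$, then the two sides are equal.
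\end{Lemma}
\begin{proof}
The function $\phi=\max\{u,-\eps\}-u=(|u|-\eps)^+$ has compact support and $dd^c\phi\wedge T\ge-dd^cu\wedge T$. Hence
\[\int_M\phi\,dd^cv\wedge T=\int_Mv\,dd^c\phi\wedge T\le\int_M|v|\,dd^cu\wedge T.\]
The equality holds for smooth $v$ by the definition of $dd^c\phi\wedge T$, and in general by uniform approximation. Now we let $\eps\to0$. The last statement follows by symmetry.
\end{proof}

\begin{Lemma}\label{L:conv}
If $u,v\in\cC(M)$ and $u\le v$, then
\begin{align*}
e_1(u)&\ge e_1(v)+(n+1)\int_M(v-u)(dd^cv)^n,\\
e_1(u)&\le e_1(v)+(n+1)\int_M(v-u)(dd^cu)^n.
\end{align*}
\end{Lemma}
\begin{proof}
Let $\mu_k=(dd^cu)^k\wedge(dd^cv)^{n-k}$ and
\[I_k=\int_M(v-u)\,d\mu_k=\int_0^\infty\mu_k(\{u+s<v\})\,ds.\]
We have $\int|u|\,d\mu_k=\int|v|\,d\mu_k+I_k$, and for $k<n$ Lemma \ref{L:parts} gives $\int|u|\,d\mu_k=\int|v|\,d\mu_{k+1}$. Thus $e_1(u)=e_1(v)+I_0+\dots+I_n$. The sets $\{u+s<v\}$ are relatively compact, so $I_0\le I_1\le\dots\le I_n$ by the comparison principle.
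\end{proof}

For a bounded continuous function $f$ on $M$ let $Pf$ be its largest plurisubharmonic minorant.

\begin{Lemma}\label{L:env}
Let $f$ be continuous and $w\le f\le0$ for some $w\in\cC(M)$. Then $Pf\in\cC(M)$ and the measure $(dd^cPf)^n$ is carried by the set $\{Pf=f<0\}$. On every open set where $f$ is plurisubharmonic we have $(dd^cPf)^n\le(dd^cf)^n$.
\end{Lemma}
\begin{proof}
Fix $\eps>0$ and let $K=\{w\le-\eps\}$. Near $K$ the function $Pf$ is a decreasing limit of smooth plurisubharmonic functions. By compactness one of them, say $g$, satisfies $Pf\le g<f+\eps$ on $K$. Let $h=\max\{g-2\eps,w\}$ on $K$ and $h=w$ elsewhere. Since $g-2\eps<-\eps=w$ on $\partial K$, the function $h$ is continuous and plurisubharmonic. Also $h\le f$, and it follows that $h\le Pf\le h+2\eps$ on $M$. Thus $Pf$ is continuous, and $Pf\in\cC(M)$ because $w\le Pf\le0$.

Solving the homogeneous Monge--Amp\`ere equation on small balls, we see that $(dd^cPf)^n=0$ on the open set $\{Pf<f\}$. This measure also vanishes on $\{Pf=0\}$, which is a union of components of $M$. The last statement now follows from Lemma \ref{L:contact}.
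\end{proof}

The following numbers will appear in all our estimates:
\begin{equation}\label{e:la}
\La_m=\La_m(p)=\frac1p\Big(\frac{m+p}{m+1}\Big)^{m+1},\qquad m=0,1,2,\dots
\end{equation}
Note that $\La_0(p)=\La_m(1)=1$, that $\La_m\le e^{p-1}/p$ and that $\La_m\to e^{p-1}/p$ as $m\to\infty$.

To reduce $e_p$ to $e_1$ we would like to replace $u$ by $-|u|^q$, where $q=(n+p)/(n+1)$. For $p>1$ this function need not be plurisubharmonic. The next theorem provides a substitute, which we build one level of $u$ at a time.

\begin{Theorem}\label{T:env}
Let $p>0$, $q=(n+p)/(n+1)$ and $u\in\cC(M)$. For every $\eta>0$ there is $w\in\cC(M)$ such that
\[|w|\ge\big((|u|-2\eta)^+\big)^q\quad\text{and}\quad e_1(w)\le\La_ne_p(u).\]
\end{Theorem}
\begin{proof}
For $t>0$ let $\mu(t)=\int_{\{u<-t\}}(dd^cu)^n$. This function is finite and nonincreasing. Let $G_k=\{u<-k\eta\}$ and $c_k=(k\eta)^q$. We will construct functions $0=w_0\ge w_1\ge\dots$ in $\cC(M)$ such that $w_k\ge-c_k$ on $M$, $w_k=-c_k$ on $G_{k+1}$ and
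\begin{equation}\label{e:step}
e_1(w_k)\le e_1(w_{k-1})+(c_k-c_{k-1})^{n+1}\eta^{-n}\mu(k\eta).
\end{equation}

Suppose that we have $w_{k-1}$. The function $h=\max\{u/\eta+k,-1\}$ is negative exactly on $G_k$ and equals $-1$ on $G_{k+1}$. It coincides with $u/\eta+k$ outside a compact subset of $G_k$. So by Stokes' theorem
\[\int_{G_k}(dd^ch)^n=\eta^{-n}\mu(k\eta).\]
For $t\ge0$ we set $f_t=w_{k-1}+t\min\{h,0\}$ and $W_t=Pf_t$. Lemma \ref{L:env} applies because $f_t\ge w_{k-1}+tu/\eta$. On $G_k$ the function $f_t=th-c_{k-1}$ is plurisubharmonic, and therefore $(dd^cW_t)^n\le t^n(dd^ch)^n$ on $G_k$.

Let $0\le s<t$. On the set $\{W_t=f_t\}$, which carries $(dd^cW_t)^n$, we have
\[0\le W_s-W_t\le f_s-f_t\le(t-s)\mathbf 1_{G_k}.\]
By the second inequality of Lemma \ref{L:conv}
\[e_1(W_t)\le e_1(W_s)+(n+1)(t-s)t^n\eta^{-n}\mu(k\eta).\]
We add these inequalities over a partition of $[0,d]$, where $d=c_k-c_{k-1}$, and let its mesh go to $0$. Since $W_0=w_{k-1}$, we get (\ref{e:step}) for $w_k=W_d$. The other two properties of $w_k$ hold because $f_d\ge-c_k$ on $M$ and $f_d=-c_k$ on $G_{k+1}$.

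Since $(q-1)(n+1)=p-1$, the H\"older inequality gives
\[(c_k-c_{k-1})^{n+1}=\Big(\int_{(k-1)\eta}^{k\eta}qt^{q-1}\,dt\Big)^{n+1}\le\eta^nq^{n+1}\int_{(k-1)\eta}^{k\eta}t^{p-1}\,dt.\]
Hence by (\ref{e:step}) and the monotonicity of $\mu$
\[e_1(w_k)\le q^{n+1}\int_0^\infty t^{p-1}\mu(t)\,dt=\La_ne_p(u)\]
for all $k$. For large $k$ the set $G_k$ is empty and $w_k=w_{k-1}$. Let $w$ be this last function. If $k\ge1$ and $(k+1)\eta<|u(z)|\le(k+2)\eta$, then $|w(z)|\ge c_k\ge(|u(z)|-2\eta)^q$.
\end{proof}

\section{A Hardy inequality for mixed Monge--Amp\`ere measures}\label{S:hardy}

In algebraic geometry the volume of a divisor $L$ can be estimated by differentiating the volume of $L-tH$ and applying induction on the hypersurface $H$. The derivative was computed in \cite{BFJ}, and inequalities for intersection numbers are proved in this way in \cite{HMWX}. Steps 1 and 2 below are an analog of this argument for the energy. The derivative of the energy of an envelope goes back to \cite{BB}, and the envelopes $P(\min\{u-v,0\})$ were used in \cite{LZ}.

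\begin{Theorem}\label{T:hardy}
Let $p>0$, $0\le m\le n$ and $u\in\cC(M)$. Let $v_1,\dots,v_n$ be continuous plurisubharmonic functions on $M$ such that $v_1,\dots,v_m$ are negative, and let $T=dd^cv_{m+1}\wedge\dots\wedge dd^cv_n$. Then
\begin{equation}\label{e:hardy}
\int_M\frac{|u|^{m+p}}{|v_1\cdots v_m|}\,dd^cv_1\wedge\dots\wedge dd^cv_m\wedge T\le\La_m\int_M|u|^p(dd^cu)^m\wedge T.
\end{equation}
\end{Theorem}
\begin{proof}
Let $H(n,m)$ be the statement of the theorem for given $n$ and $m$, all manifolds $M$ and all $p>0$. The statement $H(n,0)$ is an identity. So the theorem follows by induction on $n$ from the three steps below.

\medskip
\noindent{\bf Step 1:} {\it If $1\le m<n$, then $H(n-1,m)$ implies $H(n,m)$.}

Fix $\eps>0$. By the monotone convergence theorem it is enough to prove (\ref{e:hardy}) with $|u|$ replaced on both sides by $(|u|-\eps)^+$. Then each side has the form
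\[\int_M\psi\,dd^cv_n\wedge S,\]
where $\psi$ is continuous and vanishes outside $M_\eps=\{u<-\eps\}$, and $S$ is a product of $n-1$ positive currents with continuous potentials. Neither $\psi$ nor $S$ involves $v_n$. Such integrals are continuous under uniform convergence of $v_n$ near $K=\{u\le-\eps\}$. So by Bremermann's theorem we may assume that $v_n=\log|F|$, where $F$ is a holomorphic mapping into $\aC^N$ without zeros near $K$.

For $\lambda$ in the unit sphere of $\aC^N$ let $Z_\lambda=\{z\in M_\eps:\,\lambda\cdot F(z)=0\}$. By Sard's theorem, for almost all $\lambda$ the set $Z_\lambda$ is either empty or a smooth hypersurface on which $\lambda\cdot F$ vanishes simply. If $d\lambda$ is the invariant probability measure on the sphere, then $\log|F|$ and $\int\log|\lambda\cdot F|\,d\lambda$ differ by a constant. Hence
\begin{equation}\label{e:crofton}
\int_M\psi\,dd^c\log|F|\wedge S=\int\Big(\int_{Z_\lambda}\psi\,S\Big)d\lambda.
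\end{equation}
Indeed, when the potentials of $S$ are smooth this is the Poincar\'e--Lelong formula. In general we approximate them uniformly and use dominated convergence. This is allowed because, by the Chern--Levine--Nirenberg inequality, the inner integrals are bounded by a constant times the $L^1$ norm of $\log|\lambda\cdot F|$ near $K$, and this norm is integrable in $\lambda$.

Now we apply $H(n-1,m)$ on $Z_\lambda$ to $u+\eps\in\cC(Z_\lambda)$ and $v_1,\dots,v_{n-1}$. We integrate the result in $\lambda$ and use (\ref{e:crofton}) on both sides.

\medskip
\noindent{\bf Step 2:} {\it $H(n,n-1)$ implies (\ref{e:hardy}) for $m=n$ and $p=1$.}

Let $v=v_n$ and
\[\nu=|v_1\cdots v_n|^{-1}\,dd^cv_1\wedge\dots\wedge dd^cv_n.\]
For $t\ge0$ we set $w_t=P(\min\{u-tv,0\})$. By Lemma \ref{L:env} these functions belong to $\cC(M)$. They increase with $t$, $w_0=u$ and $|w_t|\ge(|u|-t|v|)^+$.

Let $0\le s<t$. The measure $(dd^cw_t)^n$ is carried by the set $\{w_t=u-tv\}$. Since $w_s\le u-sv$, on this set $w_t-w_s\ge(t-s)|v|$. By the first inequality of Lemma \ref{L:conv}
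\[e_1(w_s)\ge e_1(w_t)+(n+1)(t-s)\int_M|v|(dd^cw_t)^n.\]
By Lemma \ref{L:parts} and by $H(n,n-1)$ with $p=1$
\begin{align*}
\int_M|v|(dd^cw_t)^n&\ge\int_M|w_t|(dd^cw_t)^{n-1}\wedge dd^cv\\
&\ge\int_M|w_t|^n|v|\,d\nu\ge\int_M\big((|u|-t|v|)^+\big)^n|v|\,d\nu.
\end{align*}
We fix $\delta>0$, take $s=(k-1)\delta$ and $t=k\delta$, and add over $k\ge1$. The last integrand is nonincreasing in $t$, so
\begin{align*}
e_1(u)&\ge(n+1)\int_M\int_\delta^\infty\big((|u|-t|v|)^+\big)^n|v|\,dt\,d\nu\\
&=\int_M\big((|u|-\delta|v|)^+\big)^{n+1}d\nu.
\end{align*}
Letting $\delta\to0$ we get $\int_M|u|^{n+1}d\nu\le e_1(u)$.

\medskip
\noindent{\bf Step 3:} {\it If (\ref{e:hardy}) holds for $m=n$ and $p=1$, then $H(n,n)$ holds.}

We apply the case $p=1$ to the function $w$ from Theorem \ref{T:env}. Since $q(n+1)=n+p$, we obtain
\[\int_M\big((|u|-2\eta)^+\big)^{n+p}d\nu\le\int_M|w|^{n+1}d\nu\le e_1(w)\le\La_ne_p(u).\]
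It remains to let $\eta\to0$.
\end{proof}

\section{Energy inequalities in Cegrell classes}

From now on $D$ is a bounded hyperconvex domain in $\aC^n$, so that $\cC(D)$ contains a negative function. The class $\E_0(D)$ consists of the bounded plurisubharmonic functions on $D$ that tend to $0$ at $\partial D$ and have finite total Monge--Amp\`ere mass. For $p>0$ the class $\E_p(D)$ consists of the limits of decreasing sequences in $\E_0(D)$ with bounded $p$-energies. We recall three facts about these classes.
\begin{enumerate}
\item[(a)] Every negative plurisubharmonic function on $D$ is the limit of a decreasing sequence in $\E_0(D)\cap\cC(D)$ (\cite[Theorem 2.1]{C2}).
\item[(b)] Mixed Monge--Amp\`ere measures of functions in $\E_p(D)$ are well defined. They are the weak limits of the mixed measures of any sequences in $\E_0(D)$ decreasing to these functions (\cite{C1,C2}).
\item[(c)] If $u\in\E_p(D)$, then $e_p(u)<\infty$ and there is a sequence $u^j\in\E_0(D)$ decreasing to $u$ such that $e_p(u^j)\to e_p(u)$ (\cite{C1} for $p\ge1$ and \cite[Lemma 2.1]{CKZ} for $p>0$).
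\end{enumerate}

We state the energy inequality in a form that allows repeated functions. Let $k_0\ge0$ and $k_1,\dots,k_r\ge1$ be integers with sum $n$, and let
\[\theta_0=\frac{k_0+p}{n+p},\qquad\theta_i=\frac{k_i}{n+p},\quad1\le i\le r.\]
Then $\theta_0+\dots+\theta_r=1$. With $\La_m$ given by (\ref{e:la}), we set
\[C_p(k_0,\dots,k_r)=\prod_{i=0}^r\La_{n-k_i}^{\theta_i}.\]

\begin{Theorem}\label{T:ineq}
If $p>0$ and $u_0,\dots,u_r\in\E_p(D)$, then
\begin{equation}\label{e:main}
\int_D|u_0|^p(dd^cu_0)^{k_0}\wedge\dots\wedge(dd^cu_r)^{k_r}\le C_p(k_0,\dots,k_r)\prod_{i=0}^re_p(u_i)^{\theta_i}.
\end{equation}
\end{Theorem}
\begin{proof}
If one of the functions vanishes identically, then the left side is $0$. So we assume that all of them are negative. Let $\mu=(dd^cu_0)^{k_0}\wedge\dots\wedge(dd^cu_r)^{k_r}$.

Suppose first that all $u_i\in\E_0(D)\cap\cC(D)$ and let $\nu=|u_0|^{-k_0}\cdots|u_r|^{-k_r}\mu$. We fix $i$ and apply Theorem \ref{T:hardy} with $u=u_i$, $m=n-k_i$ and $T=(dd^cu_i)^{k_i}$. As $v_1,\dots,v_m$ we take the functions $u_l$, $l\ne i$, each repeated $k_l$ times. The result is
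\[\int_D|u_i|^{n+p}\,d\nu\le\La_{n-k_i}e_p(u_i).\]
Since
\[\int_D|u_0|^p\,d\mu=\int_D\prod_{i=0}^r|u_i|^{(n+p)\theta_i}\,d\nu,\]
the H\"older inequality gives (\ref{e:main}).

Next, suppose that (\ref{e:main}) holds for functions $u_i^j\in\E_0(D)$ that decrease to $u_i$ and satisfy $e_p(u_i^j)\to e_p(u_i)$. By (b) their mixed measures $\mu_j$ converge weakly to $\mu$. For each $l$ the function $|u_0^l|^p$ is lower semicontinuous, so
\[\int_D|u_0^l|^p\,d\mu\le\liminf_{j\to\infty}\int_D|u_0^l|^p\,d\mu_j\le\liminf_{j\to\infty}\int_D|u_0^j|^p\,d\mu_j.\]
Letting $l\to\infty$ we see that (\ref{e:main}) holds for the functions $u_i$.

If $u\in\E_0(D)$ and $u^j$ is the sequence from (a), then $e_p(u^j)\to e_p(u)$. Indeed, the measures $|u^j|^p(dd^cu^j)^n$ converge weakly to $|u|^p(dd^cu)^n$ by the Bedford--Taylor convergence theorem. Moreover, if $|u|\le\eps$ outside a compact set, then by the comparison principle their masses outside this set do not exceed $\eps^p\int_D(dd^cu)^n$. Hence (\ref{e:main}) holds on $\E_0(D)$, and by (c) it holds on $\E_p(D)$.
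\end{proof}

In \cite{Bl} B\l ocki proved the next inequality with the additional factor $n!$ on the right side. (His theorem also covers the difference of two functions with the same boundary values, which we do not consider.)

\begin{Theorem}\label{T:blocki}
Let $u,v_1,\dots,v_n$ be bounded negative plurisubharmonic functions on $D$ and suppose that $u$ tends to $0$ at $\partial D$. Then
\[\int_D|u|^n\,dd^cv_1\wedge\dots\wedge dd^cv_n\le\|v_1\|_\infty\cdots\|v_{n-1}\|_\infty\int_D|v_n|(dd^cu)^n.\]
\end{Theorem}
\begin{proof}
Let $B=\|v_1\|_\infty\cdots\|v_{n-1}\|_\infty$, and let $u^j$ and $v_i^l$ be the sequences from (a). Note that $|v_i^l|\le|v_i|$. By Theorem \ref{T:hardy} with $m=n-1$ and $p=1$ and by Lemma \ref{L:parts}
\begin{align*}
\int_D|u^j|^n\,dd^cv_1^l\wedge\dots\wedge dd^cv_n^l&\le B\int_D|u^j|(dd^cu^j)^{n-1}\wedge dd^cv_n^l\\
&\le B\int_D|v_n^l|(dd^cu^j)^n.
\end{align*}
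We integrate by parts $n$ times (see \cite[Theorem 3.2]{C2}), using $u\le u^j$ each time. This shows that the last integral does not exceed $\int_D|v_n^l|(dd^cu)^n\le\int_D|v_n|(dd^cu)^n$. Now we let $l\to\infty$ and then $j\to\infty$.
\end{proof}

Equality holds in Theorem \ref{T:blocki} when all the functions are equal to $\max\{g,-1\}$, where $g$ is a pluricomplex Green function of $D$.

\section{The best constants}

The extremal functions come from the unit polydisk $\aD^n$. We fix $N>0$ and let $x_j=-N^{-1}\log|z_j|$. For $a=(a_1,\dots,a_n)$ with $0<a_j\le1$ we define
\[b_a(x)=\min\{x_1^{a_1},\dots,x_n^{a_n},1\}\quad\text{and}\quad f_a(z)=-b_a(x).\]
The function $b_a$ is concave and nondecreasing in each variable. So $f_a$ is plurisubharmonic on $\aD^n$. It is continuous on $\overline\aD{}^n$ and vanishes on $\partial\aD^n$.

\begin{Lemma}\label{L:model}
If $\sum_ja_j^{-1}<n+p$, then
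\[\int_{\aD^n}|f_a|^p(dd^cf_a)^n=N^{-n}\,\frac{p\,a_1\cdots a_n}{n+p-\sum_ja_j^{-1}}.\]
\end{Lemma}
\begin{proof}
Let $0<s<1$. The measure $(dd^cf_a)^n$ does not charge the coordinate hyperplanes. By the standard relation between the real and complex Monge--Amp\`ere operators, its mass on $\{f_a<-s\}$ is $n!N^{-n}$ times the volume of the set $\Gamma_s$ of all supergradients of $b_a$ at points of $\{b_a>s\}$.

Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis of $\mathbb R^n$ and let $\Sigma_t$ be the simplex with vertices $0$ and $a_jt^{1-1/a_j}\mathbf e_j$, $1\le j\le n$. These simplices depend continuously on $t$, and $\Sigma_t\subset\Sigma_s$ for $s\le t\le1$. At a point where $b_a=t$ all supergradients lie in $\Sigma_t$. Hence $\Gamma_s\subset\Sigma_s$. At the point $(t^{1/a_1},\dots,t^{1/a_n})$ they fill the face of $\Sigma_t$ opposite to $0$ when $t<1$, and they fill all of $\Sigma_1$ when $t=1$. Hence $\Gamma_s$ contains the interior of $\Sigma_s$. Thus
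\[\int_{\{f_a<-s\}}(dd^cf_a)^n=N^{-n}\prod_{j=1}^na_js^{1-1/a_j}.\]
We multiply by $ps^{p-1}$ and integrate over $(0,1)$.
\end{proof}

\begin{Theorem}\label{T:sharp}
Let $p\ge1$ and let $D$ be any bounded hyperconvex domain in $\aC^n$. Then $C_p(k_0,\dots,k_r)$ is the least constant for which (\ref{e:main}) holds, even if the functions are restricted to $\E_0(D)\cap\cC(D)$. In particular, the best constant in (\ref{e:cp}) on $D$ is given by (\ref{e:best}).
\end{Theorem}
\begin{proof}
Both sides of (\ref{e:main}) are invariant under complex affine changes of variables. So we may assume that $\overline\aD{}^n\subset D$ and that $|z_j|<e^A$ on $D$ for some $A>0$ and all $j$. We extend $f_a$ by $0$ to $D\setminus\aD^n$. This function is continuous and has compact support, so Lemma \ref{L:env} applies to it. It shows that $(dd^cPf_a)^n$ is carried by $\aD^n\cap\{Pf_a=f_a\}$ and does not exceed $(dd^cf_a)^n$ there. Therefore $Pf_a\in\E_0(D)\cap\cC(D)$ and
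\[e_p(Pf_a)\le\int_{\aD^n}|f_a|^p(dd^cf_a)^n.\]

Let us split $\{1,\dots,n\}$ into sets $J_0,\dots,J_r$ with $k_0,\dots,k_r$ elements. For a given $i$ let $m=n-k_i$ and $q=(m+p)/(m+1)$. Since $p\ge1$, we have $q\ge1$. We set $a_j=1$ for $j\in J_i$ and $a_j=1/q$ for the other $m$ indices, and we let $u_i=Pf_a$. Then $n+p-\sum_ja_j^{-1}=m+p-mq=q$, and by Lemma \ref{L:model}
\begin{equation}\label{e:up}
e_p(u_i)\le N^{-n}pq^{-m-1}=N^{-n}\La_{n-k_i}^{-1}.
\end{equation}

To estimate the left side of (\ref{e:main}) from below we use the plurisubharmonic functions
\[g_j=\max\Big\{\frac{\log|z_j|-A}{N+A},-1\Big\}.\]
They are negative on $D$ and $g_j\le\max\{-x_j,-1\}$ on $\aD^n$. Hence $g_j\le f_a$ whenever $a_j=1$, and so $g_j\le u_i$ for $j\in J_i$. On the compact set $K=\{z:\,\max_j|z_j|\le e^{-N}\}$ all the functions $g_j$ and $u_i$ are equal to $-1$. By Lemma \ref{L:contact}
\begin{equation}\label{e:low}
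\begin{aligned}
\int_K|u_0|^p(dd^cu_0)^{k_0}\wedge\dots\wedge(dd^cu_r)^{k_r}&\ge\int_Kdd^cg_1\wedge\dots\wedge dd^cg_n\\
&=(N+A)^{-n}.
\end{aligned}
\end{equation}

If (\ref{e:main}) holds with a constant $C$, then (\ref{e:up}) and (\ref{e:low}) give
\[C\ge\Big(\frac N{N+A}\Big)^nC_p(k_0,\dots,k_r).\]
Letting $N\to\infty$ we get the first statement. The inequality (\ref{e:cp}) is the case $k_0=0$, $k_1=\dots=k_n=1$. The constant for this case is $\La_n^{p/(n+p)}\La_{n-1}^{n/(n+p)}$, which is the right side of (\ref{e:best}).
\end{proof}

For two functions the constants take a simpler form.

\begin{Corollary}\label{C:two}
Let $p\ge1$ and $u,v\in\E_p(D)$. Then
\[\int_D|u|^p(dd^cv)^n\le\La_n^{\frac p{n+p}}\,e_p(u)^{\frac p{n+p}}e_p(v)^{\frac n{n+p}}.\]
If $u\le v$, then $e_p(v)\le\La_ne_p(u)$. Neither constant can be decreased.
\end{Corollary}
\begin{proof}
The first inequality and its sharpness are the case $r=1$, $k_0=0$, $k_1=n$ of Theorems \ref{T:ineq} and \ref{T:sharp}. If $u\le v$, then $e_p(v)\le\int_D|u|^p(dd^cv)^n$, and the second inequality follows from the first.

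Let $u_0$ and $u_1$ be the functions constructed for this case in the proof of Theorem \ref{T:sharp}. Since $x^{1/q}\ge x$ on $[0,1]$, we have $u_0\le u_1$. By (\ref{e:up}) $e_p(u_0)\le N^{-n}\La_n^{-1}$. Both functions equal $-1$ on $K$, so (\ref{e:low}) gives $e_p(u_1)\ge(N+A)^{-n}$. Letting $N\to\infty$ we see that $\La_n$ is the best constant in the second inequality.
\end{proof}

\end{document}
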